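\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\lis}{\mathsf{LIS}}
\newcommand{\lcs}{\mathsf{LCS}}
\newcommand{\ed}{\mathsf{ED}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\Sweep}{\textbf{Sweep}}
\newcommand{\Insert}{\textbf{Insert}}
\newcommand{\Extend}{\textbf{Extend}}

\title{One Recursion for Small Space Approximation of String Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng, Jin, Li and Zheng proved that edit distance (ED), longest common subsequence (LCS) and longest increasing subsequence (LIS) have deterministic $1\pm\eps$ approximations in polynomial time and $n^{\delta}$, or even polylogarithmic, space. We give a short, self-contained proof of their three main theorems, including the running times, the output of subsequences and the asymmetric streaming versions.

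We write each problem as a sequence of binary choices that act monotonically on an ordered set of states. One recursive procedure, with one rounding rule and one invariant, approximates every problem of this form. In polylogarithmic space it also has better bounds: the time exponents for ED, LCS and LIS go from $7,6,5$ to $4,5,4$.
\end{abstract}

\section{Introduction}

This paper concerns three measures on strings of length $n$. The \emph{edit distance} $\ed(x,y)$ counts the insertions, deletions and substitutions needed to turn $x$ into $y$. The quantity $\lcs(x,y)$ is the greatest length of a common subsequence of $x$ and $y$. Over an ordered alphabet, $\lis(x)$ is the greatest length of a strictly increasing subsequence of $x$.

The textbook algorithms for these measures use linear space. Savitch's theorem \cite{Sav70} brings the space down to $O(\log^2 n)$ bits, but takes quasi-polynomial time. Exact polynomial time algorithms save much less. For ED and LCS, Kiyomi, Horiyama and Otachi \cite{KHO20} save a factor of about $2^{\sqrt{\log n}}$. For LIS, Kiyomi et al.\ \cite{KOO18} use $\tilde O(\sqrt n)$ space, and Matsumoto and Kiyomi \cite{MK26} recently saved a further factor of $2^{\Omega(\sqrt{\log n})}$.

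For approximation, Gopalan et al.\ \cite{GJKK07} gave a one pass algorithm for LIS with $\tilde O(\sqrt n)$ space. Saks and Seshadhri \cite{SS13} extended the method to edit distance without substitutions in the \emph{asymmetric streaming model}, where $x$ is read once from left to right and $y$ is available by random access. Cheng, Jin, Li and Zheng \cite{CJLZ20} then reached space $n^\delta$, and polylogarithmic space, for all three measures with random access. Their work was published jointly with that of Farhadi et al.\ \cite{FHRS20} as \cite{CFH21}.

We give a simpler proof of Theorems 1--3 of \cite{CJLZ20}, in the following slightly stronger form. All algorithms are deterministic, and $\delta\in(0,\frac12)$ and $\eps\in(0,1)$ are arbitrary constants.

\begin{theorem}\label{thm:ed}
For $x,y\in\Sigma^n$, one can approximate $\ed(x,y)$ within a factor
\begin{enumerate}
\item $1+\frac1{\log\log n}$, in $n^{4+o(1)}$ time and $O\big(\frac{\log^4 n}{(\log\log n)^2}\big)$ bits;
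\item $1+\eps$, in $\tilde O(n^2)$ time and $\tilde O(n^\delta)$ bits;
\item $1+\eps$ in the asymmetric streaming model, in $\tilde O(n^2)$ time and $\tilde O(\sqrt n)$ bits.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lcs}
For $x,y\in\Sigma^n$, one can approximate $\lcs(x,y)$ within a factor
\begin{enumerate}
\item $1-\frac1{\log\log n}$, and output such a subsequence, in $n^{5+o(1)}$ time and $O\big(\frac{\log^4 n}{(\log\log n)^2}\big)$ bits;
\item $1-\eps$, in $\tilde O(n^{3-\delta})$ time and $\tilde O(n^\delta)$ bits, and output such a subsequence in $\tilde O(n^3)$ time and the same space;
\item $1-\eps$ in the asymmetric streaming model, in $O(n^{2.5}/\eps)$ time and $O(\sqrt n\log n/\eps)$ bits.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:lis}
For $x\in\Sigma^n$, one can approximate $\lis(x)$ within a factor
\begin{enumerate}
\item $1-\frac1{\log\log n}$, and output such a subsequence, in $n^{4+o(1)}$ time and $O\big(\frac{\log^4 n}{(\log\log n)^2}\big)$ bits;
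\item $1-\eps$, in $\tilde O(n^{2-2\delta})$ time and $\tilde O(n^\delta)$ bits, and output such a subsequence in $\tilde O(n^{2-\delta})$ time and the same space.
\end{enumerate}
\end{theorem}

The first items place the three approximation problems in $\mathsf{SC}$. In \cite{CJLZ20} these items have space $O(\log^4 n/\log\log n)$ and times $n^{7+o(1)}$, $n^{6+o(1)}$ and $n^{5+o(1)}$. That paper also has an application that uses Theorem~\ref{thm:ed} as a subroutine to speed up an algorithm of \cite{FHRS20}. We do not repeat it.

\subsection{Technical Overview}

The proof in \cite{CJLZ20} has two separate halves. For ED it builds the candidate intervals of \cite{HSS19}, proves that a nearly optimal alignment uses them, and recurses inside a dynamic program over these intervals. For LIS it makes the algorithm of \cite{GJKK07} recursive, using two mutually recursive procedures and both an arithmetic and a geometric grid of lengths. LCS is then reduced to LIS. Two observations let us replace all of this by one argument.

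\paragraph{The three problems have the same form.}
For LIS, scan $x$, decide whether to take each symbol, and remember the last symbol taken. A smaller last symbol is never worse. For LCS, remember the position reached in $y$; an earlier position is never worse.

For ED the position in $y$ is not ordered in this way, since being too far ahead and being too far behind both cost edits. However, on strings of equal length there are as many insertions as deletions. We may therefore charge $2$ for an insertion and nothing for a deletion. Now a later position is never worse. Writing the number of consecutive insertions in binary turns ED into $O(n\log n)$ binary choices, each taking constant time.

\paragraph{A recursive call need not be given a target.}
A call receives only an interval of choices and a starting state. It reports (weight, final state) pairs that approximate \emph{every} way of making those choices. To do so it tries each power of two $u$ as the unit of weight, and sweeps over $b$ blocks while keeping the best state for each of a bounded number of multiples of $u$. Each block loses less than $u$ to rounding, and for every run some $u$ makes the total loss negligible. The caller consumes the pairs as they are reported, so the whole list is never stored.

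\paragraph{Sources of the ideas.}
The plan of a $b$-way recursion with a small table at each level is from \cite{CJLZ20}, whose LIS algorithm is the closest relative of ours. Keeping the best endpoint for each rounded length is from \cite{GJKK07}, and rounding a dynamic program goes back at least to Ibarra and Kim \cite{IK75}. Our programs are a weighted variant of the monotone branching programs of \cite{MZ13,GKM10}. Furthest-reaching alignments appear in \cite{Ukk85}, charging for only one kind of indel appears in \cite{WMMM90}, and binary splitting is a standard device for bounded knapsack. What we add is the formulation that covers ED together with the other two problems, and the single recursion that solves it.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} defines monotone programs, and Section~\ref{sec:main} gives the algorithm. Sections~\ref{sec:ed}, \ref{sec:lis} and \ref{sec:lcs} apply it to ED, LIS and LCS. Section~\ref{sec:stream} treats streaming, and Section~\ref{sec:disc} lists open problems.

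\section{Preliminaries}\label{sec:prelim}

We use a RAM with words of $O(\log n)$ bits, read-only input and write-only output. As in \cite{CJLZ20}, a symbol fits in a word. Logarithms are base $2$, and $n$ is sufficiently large. The notation $\tilde O$ hides factors polylogarithmic in $n$ and the dependence on $\eps$ and $\delta$.

\begin{definition}
A \emph{monotone program} has a totally ordered set of \emph{states} $(Q,\preceq)$, with greatest element $\top$, and a sequence of \emph{steps}. Step $t$ has an integer weight $c_t$ and two order-preserving maps $f_t^0,f_t^1:Q\to Q$ that fix $\top$. The weights are either all nonnegative or all nonpositive.

A \emph{run} on an interval $I$ of steps from a state $p\ne\top$ chooses bits $(z_t)_{t\in I}$ and applies the maps $f_t^{z_t}$ to $p$ in order, never reaching $\top$. Its \emph{outcome} is $(W,q)$, where $W=\sum_{t\in I}z_tc_t$ is its \emph{weight} and $q$ is its final state.
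\end{definition}

Smaller weights and smaller states are better, and $\top$ stands for failure. In our programs there are $\tilde O(n)$ steps, $\sum_t|c_t|$ is at most a known $C=n^{O(1)}$, and states fit in a word and are compared in constant time. Monotonicity is used only through the following fact.

\medskip\noindent\textbf{Replay.} If $p'\preceq p$ and a run from $p$ has outcome $(W,q)$, then the same bits give a run from $p'$ with outcome $(W,q')$ for some $q'\preceq q$.

\begin{definition}\label{def:summary}
A pair $(w,q)$ with $w\in\mathbb Z$ and $q\neq\top$ is \emph{sound} for $(I,p)$ if some run on $I$ from $p$ has weight at most $w$ and final state $\preceq q$. We call such a run a \emph{witness}. An \emph{$e$-summary} of $(I,p)$ is a list of sound pairs which contains, for every run on $I$ from $p$ with outcome $(W,q)$, a pair $(w,q')$ with
\[ w\le W+e|W| \qquad\text{and}\qquad q'\preceq q. \]
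\end{definition}

Fix a start state and a downward closed set of \emph{accepting} states. Let $\opt$ be the least weight of a run of the whole program that ends in an accepting state. Given an $e$-summary of the whole program, the least $w$ among its pairs with an accepting state satisfies
\begin{equation}\label{eq:opt}
\opt\le w\le\opt+e|\opt|.
\end{equation}
So it suffices to compute summaries, and to produce witnesses when a solution is wanted.

\section{Space Efficient Algorithm for Monotone Programs}\label{sec:main}

\subsection{The Recursion}

The recursion ends in a \emph{leaf procedure} with parameters $(B,e_0,\tau,\sigma)$. Given a state $p$ and an interval $I$ of at most $B$ steps, this procedure reports an $e_0$-summary of $(I,p)$ in time $\tau\ge1$ and $\sigma$ words. It is \emph{constructive} if it can also output the bits of a witness for any reported pair within these bounds.

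The \emph{trivial leaf} has $B=1$ and $e_0=0$. On step $t$ it reports $(0,f_t^0(p))$ and $(c_t,f_t^1(p))$, omitting pairs with state $\top$. On an empty interval it reports $(0,p)$. It is constructive.

Fix positive integers $b$ and $m$. A \emph{table} is an array $A[-m..m]$ of states. At \emph{scale} $u$, an entry $A[s]\ne\top$ stands for the pair $(su,A[s])$. The only operation on tables is
\[
\Insert(A,u,w,q):\quad \text{let } s=\max\{-m,\lceil w/u\rceil\};\ \text{ if } s\le m \text{ and } q\prec A[s], \text{ set } A[s]\gets q.
\]
Each pair reported by a recursive call of Algorithm~\ref{alg:sweep} is inserted at once and then forgotten.

\begin{algorithm}[H]
\DontPrintSemicolon
\KwIn{An interval $I$ of at most $Bb^d$ steps, a state $p\neq\top$, and a depth $d$}
\lIf{$d=0$}{run the leaf procedure on $(I,p)$ and return}
split $I$ into consecutive, possibly empty, blocks $I_1,\dots,I_b$ of at most $Bb^{d-1}$ steps\;
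\For{$u=1,2,4,\dots,2^{\lceil\log C\rceil}$}{
  set $A[0]\gets p$ and all other entries of $A$ to $\top$\;
  \For{$j=1$ \KwTo $b$}{
    set all entries of $A'$ to $\top$\;
    \ForEach{$s$ with $A[s]\ne\top$\label{line:first}}{
      \lForEach{$(w,q)$ reported by $\Sweep(I_j,A[s],d-1)$}{$\Insert(A',u,su+w,q)$\label{line:last}}
    }
    $A\gets A'$\;
  }
  report $(su,A[s])$ for every $s$ with $A[s]\ne\top$\;
}
\caption{$\Sweep(I,p,d)$}\label{alg:sweep}
\end{algorithm}

\begin{lemma}\label{lem:correct}
Let $e\ge0$ and $\eta>0$ satisfy $e+\eta\le1$, and let $m\ge4b/\eta$. If the recursive calls report $e$-summaries, then $\Sweep(I,p,d)$ reports an $(e+\eta)$-summary of $(I,p)$, whatever the lengths of the blocks.
\end{lemma}

\begin{proof}
Lines~\ref{line:first}--\ref{line:last} have two properties, and we use nothing else about them.
\begin{itemize}
\item[(P1)] Every inserted pair has the form $(su+w,q)$, where $(w,q)$ is sound for $(I_j,A[s])$.
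\item[(P2)] For every $A[s]\neq\top$ and every run on $I_j$ from $A[s]$ with outcome $(V,r)$, some inserted pair has weight at most $su+V+e|V|$ and state $\preceq r$.
\end{itemize}
The operation $\Insert$ only rounds weights up. So by (P1), replay and induction on $j$, the pairs in the table after block $j$ are sound for $(I_1\cup\dots\cup I_j,p)$. Hence all reported pairs are sound.

Now fix a run on $I$ from $p$. Let $(W_j,q_j)$ be its outcome after $j$ blocks, and let $W=W_b$. Consider the smallest scale $u$ with $mu\ge2|W|$. Either $u=1$ or $u<4|W|/m$, and in both cases $b(u-1)\le\eta|W|$. Put
\[ R_j=W_j+e|W_j|+j(u-1). \]
The weights all have the same sign, so $|W_j|\le|W|$, and therefore $|R_j|\le 2|W|\le mu$. We claim that at this scale,
\begin{equation}\label{eq:inv}
\text{after $j$ blocks there is an $s$ with } su\le R_j \text{ and } A[s]\preceq q_j.
\end{equation}
For $j=0$, take $s=0$. Suppose $s$ works for $j-1$, and replay the bits of block $I_j$ from $A[s]$. This gives a run of weight $V=W_j-W_{j-1}$ with final state $\preceq q_j$. Since $|W_{j-1}|+|V|=|W_j|$, property (P2) provides an inserted pair with state $\preceq q_j$ and weight
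\[ w\le R_{j-1}+V+e|V|=R_j-(u-1). \]
Its index $s'$ satisfies $s'u\le\max\{-mu,\ w+u-1\}\le R_j\le mu$. So the pair is not discarded, and $A'[s']\preceq q_j$ from then on. This proves \eqref{eq:inv}. For $j=b$ we obtain the required pair, because $R_b\le W+(e+\eta)|W|$.
\end{proof}

\subsection{Complexity and Output of a Witness}

Let $D=(\lceil\log C\rceil+1)\,b\,(2m+1)=O(bm\log n)$.

\begin{lemma}\label{lem:cost}
$\Sweep(I,p,h)$ takes $O(D^h\tau)$ time and $O(hm+\sigma)$ words. If the leaf procedure is constructive, the bits of a witness for any reported pair can be output in order, in $O(D^h\tau)$ time and $O((b+h)m+\sigma)$ words.
\end{lemma}

\begin{proof}
Charge each $\Insert$ to the call that reported the pair. A call of positive depth makes at most $D$ recursive calls and reports at most $D$ pairs, so it is charged $O(D)$ time. There are at most $D^h$ leaves and $O(D^{h-1})$ other calls, which gives the time bound. Each level of the stack holds two tables, which gives the space bound.

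To find a witness for a pair $(w,q)$ reported at depth $d\geq 1$, repeat that call until it reports $(w,q)$. This time keep all $b+1$ tables of the current scale, and record with each entry the index $s$ and the reported pair that produced it. The recursive calls are run as usual. Tracing back gives states $p=p_0,p_1,\dots,p_b=q$ and weights $w_j$ with $\sum_jw_j\le w$, such that $\Sweep(I_j,p_{j-1},d-1)$ reports $(w_j,p_j)$. Keep these $O(b)$ words, erase the tables, and recursively output witnesses for the $b$ pairs from left to right. By replay, their concatenation is a witness for $(w,q)$.

Only one call at a time holds the extra $O(bm)$ words, and the saved lists take $O(hb)$ words. As $b\le D/2$, the time is $O(\sum_{d=0}^h b^{h-d}D^d\tau)=O(D^h\tau)$.
\end{proof}

\subsection{Choice of Parameters}

\begin{theorem}\label{thm:general}
Let $I$ be an interval of $N\le\tilde O(n)$ steps of a monotone program, and let $p\ne\top$.
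\begin{enumerate}
\item If each step can be evaluated in time $\tau$ and $O(1)$ words, then a $\frac1{\log\log n}$-summary of $(I,p)$ can be reported in $n^{4+o(1)}\tau$ time and $O\big(\frac{\log^4 n}{(\log\log n)^2}\big)$ bits.
\item Given a leaf procedure $(B,e_0,\tau,\sigma)$ with $B\le N$ and $e_0+\eps\le1$, an $(e_0+\eps)$-summary of $(I,p)$ can be reported in $\tilde O((N/B)^2\tau)$ time and $\tilde O(n^\delta+\sigma)$ bits.
\end{enumerate}
A witness for any reported pair can be output within the same bounds, provided in the second case that the leaf procedure is constructive.
\end{theorem}

\begin{proof}
In both cases we choose $b,h,\eta$ with $Bb^h\ge N$, set $m=\lceil4b/\eta\rceil$, and run $\Sweep(I,p,h)$. Applying Lemma~\ref{lem:correct} at each of the $h$ levels shows that it reports an $(e_0+h\eta)$-summary. Lemma~\ref{lem:cost} gives the costs.

For the first item, use the trivial leaf with
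\[ b=\Big\lceil\frac{\log n}{\log\log n}\Big\rceil,\qquad h=\lfloor\log_bN\rfloor+1=O(b),\qquad \eta=\frac1{h\log\log n}. \]
Then $m=O(b\log n)$ and $D=O(b^2\log^2n)=b^{4+o(1)}$. Since $b^h\le bN\le n^{1+o(1)}$, we get $D^h\le n^{4+o(1)}$. The space is $O(bm\log n)=O(b^2\log^2n)$ bits.

For the second item, take $h=\lceil2/\delta\rceil$, $b=\lceil(N/B)^{1/h}\rceil$ and $\eta=\eps/h$. Then $m=O(b)$ and $D=O(b^2\log n)$. Since $h$ is constant and $b^h\le2^hN/B$, we get $D^h=\tilde O((N/B)^2)$. The space is $O(b^2+\sigma)=\tilde O(n^\delta+\sigma)$ words.
\end{proof}

\section{Edit Distance}\label{sec:ed}

The state $p\in\{0,\dots,n\}$ is the number of symbols of $y$ used so far. Here \emph{larger is better}: $p\preceq p'$ means $p\ge p'$. The extra state $\top$ is never reached. We start at $0$ and accept only $n$. There are two kinds of steps.
\begin{itemize}
\item The \emph{symbol step} for $x_i$ has weight $1$. Bit $0$ maps $p$ to $p+1$ if $p<n$ and $x_i=y_{p+1}$, and to $p$ otherwise. Bit $1$ maps $p$ to $\min\{p+1,n\}$.
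\item The \emph{jump step} of length $2^k$ has weight $2^{k+1}$. Bit $0$ maps $p$ to $p$. Bit $1$ maps $p$ to $\min\{p+2^k,n\}$.
\end{itemize}
All these maps preserve order; for symbol steps this holds because $p$ always goes to $p$ or $p+1$. A \emph{group} consists of one jump step for each $k=0,\dots,\lfloor\log n\rfloor$, so it can jump any distance $a\le n$ at weight $2a$. The program consists of the symbol steps for $x_1,\dots,x_n$, with a group before each of them and a group at the end.

\begin{lemma}\label{lem:ed}
For this program, $\opt=\ed(x,y)$.
\end{lemma}

\begin{proof}
An alignment is a set $M$ of pairs $(i,j)$ that increase strictly in both coordinates. It leaves $n-|M|$ positions unmatched in each string. Hence $\ed(x,y)$ is the minimum over $M$ of
\[ \mathrm{cost}(M)=2(n-|M|)+|\{(i,j)\in M:x_i\ne y_j\}|. \]

An accepting run passes each position $j$ of $y$ exactly once. If it does so in the symbol step for $x_i$, put $(i,j)$ in $M$. This gives an alignment. Each of its pairs with $x_i\ne y_j$ required bit $1$, and the other $n-|M|$ positions were passed by jumps, at weight at least $2$ per position. So the run has weight at least $\mathrm{cost}(M)$.

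Conversely, fix $M$. For each $(i,j)\in M$, use the group before $x_i$ to jump by the number of positions of $y$ strictly between $j$ and the previous matched position (taken to be $0$ for the first pair). Then choose bit $1$ at $x_i$ exactly if $x_i\ne y_j$. Use the last group to jump by the number of trailing unmatched positions of $y$, and set all other bits to $0$. The weight is $\mathrm{cost}(M)$.

By induction, the state after handling $(i,j)$ is at least $j$. Indeed, the number $p$ never decreases, so it is at least $j-1$ after the jump, and the chosen map preserves order and sends $j-1$ to $j$. The last group therefore ends at $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ed}, items 1 and 2]
The program has $O(n\log n)$ steps, each evaluated in constant time. Apply Theorem~\ref{thm:general} with the trivial leaf, and then \eqref{eq:opt}.
\end{proof}

\section{Longest Increasing Subsequence}\label{sec:lis}

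The states are $-\infty$, the symbols of $\Sigma$, and $\top$, in their natural order. Step $i$ has weight $-1$. Bit $0$ leaves the state alone. Bit $1$ maps $p$ to $x_i$ if $p<x_i$, and to $\top$ otherwise. Both maps preserve order. We start at $-\infty$ and accept every state except $\top$. The runs are exactly the increasing subsequences, so $\opt=-\lis(x)$.

The trivial leaf already gives time $\tilde O(n^2)$ in space $\tilde O(n^\delta)$. For the subquadratic bounds we use a form of patience sorting \cite{AD99}. Given a list $L$ of pairs and an interval $J$, the procedure $\Extend(L,J)$ does the following for each $i\in J$ in order. If $L$ has pairs with state less than $x_i$, it finds the least weight $w$ among them and adds $(w-1,x_i)$ to $L$.

\begin{lemma}\label{lem:extend}
Call $(w+V,r)$ a \emph{continuation} if $(w,p)$ is in the initial list and some run on $J$ from $p$ has outcome $(V,r)$. Every pair in the final list is a continuation, and for every continuation the final list has a pair that is no larger in either coordinate. The procedure takes $\tilde O(|L|+|J|)$ time and $O(|L|+|J|)$ words.
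\end{lemma}

\begin{proof}
Use induction on the number of steps. An old pair remains a continuation by bit $0$, and the added pair is one by bit $1$. Conversely, let $(v,r)$ be a continuation before step $i$. The list has a pair with weight at most $v$ and state at most $r$. That pair still serves after bit $0$. If bit $1$ is possible, then $r<x_i$, so the added pair has weight at most $v-1$ and state $x_i$, as required. For the time bound, keep the list in a balanced search tree ordered by state, with the least weight of each subtree stored at its root.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lis}]
Item 1 follows from Theorem~\ref{thm:general}(1) and \eqref{eq:opt}. To output the subsequence, print $x_i$ whenever bit $i$ of the witness is $1$. For item 2, let $k=\lceil n^\delta\rceil$.

For the output bound, use $\Extend(\{(0,p)\},I)$ as the leaf procedure. It has parameters $(k,0,\tilde O(k),O(k))$, and it is constructive if each added pair points to the pair it came from. Theorem~\ref{thm:general}(2) gives time $\tilde O((n/k)^2k)=\tilde O(n^{2-\delta})$.

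For the length bound, we build a leaf procedure for $k^2\le n$ steps, which is essentially the algorithm of \cite{GJKK07}. Run one level of $\Sweep$ with $k$ blocks of at most $k$ steps, $\eta=\eps/2$ and $m=\lceil4k/\eta\rceil$. Replace lines~\ref{line:first}--\ref{line:last} by a single call $\Extend(L,I_j)$, where $L$ lists the pairs of $A$, and insert all resulting pairs into $A'$. Lemma~\ref{lem:extend} gives (P1) and (P2) with $e=0$, so the proof of Lemma~\ref{lem:correct} applies. Each block takes $\tilde O(k)$ time, so this leaf procedure has parameters $(k^2,\eps/2,\tilde O(k^2),O(k))$. Theorem~\ref{thm:general}(2), with $\eps/2$ in place of $\eps$, gives time $\tilde O((n/k^2)^2k^2)=\tilde O(n^{2-2\delta})$.
\end{proof}

\section{Longest Common Subsequence}\label{sec:lcs}

The states are $0<1<\dots<n<\top$. Step $i$ has weight $-1$. Bit $0$ leaves the state alone. Bit $1$ maps $p$ to the least $j>p$ with $y_j=x_i$, or to $\top$ if there is none. Both maps preserve order, and a step is evaluated in $O(n)$ time by scanning $y$. We start at $0$ and accept every state except $\top$.

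A run picks a subsequence of $x$ and embeds it greedily in $y$. Thus the least weight of a run on $I$ from $p$ with final state at most $q$, where $p\le q\le n$, is $-\lcs(x_I,\,y_{p+1}\cdots y_q)$. In particular, $\opt=-\lcs(x,y)$. It also follows that the pairs
\begin{equation}\label{eq:leaf}
\big(-\lcs(x_I,\,y_{p+1}\cdots y_q),\ q\big),\qquad q=p,\dots,n,
\end{equation}
form a $0$-summary of $(I,p)$. The textbook dynamic program produces them in order while storing one column of $|I|+1$ numbers. For every $k\ge1$, this is a leaf procedure with parameters $(k,0,O(kn),O(k))$.

\begin{proof}[Proof of Theorem~\ref{thm:lcs}, items 1 and 2]
Theorem~\ref{thm:general} with the trivial leaf and $\tau=O(n)$ gives item 1 and the $\tilde O(n^3)$ output bound. With the leaf procedure \eqref{eq:leaf} and $k=\lceil n^\delta\rceil$, it gives the length in time $\tilde O((n/k)^2kn)=\tilde O(n^{3-\delta})$.
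\end{proof}

\section{Asymmetric Streaming Model}\label{sec:stream}

Let $k=\lceil\sqrt n\rceil$, and cut $x$ into $k$ pieces of at most $k$ symbols. We store one piece at a time, and run the top level of $\Sweep$ with the corresponding $k$ blocks of steps.

\subsection{Edit Distance}

\begin{proof}[Proof of Theorem~\ref{thm:ed}, item 3]
Take $\eta=\eps/2$ and $m=\lceil4k/\eta\rceil$. Exchange the loops over $u$ and $j$, keeping a table for each of the $O(\log n)$ scales. Now $x$ is read once. A block has $\tilde O(k)$ steps, so Theorem~\ref{thm:general}(2) with the trivial leaf answers each recursive call with an $\eps/2$-summary in $\tilde O(k^2)$ time and $\tilde O(\sqrt n)$ bits. There are $\tilde O(km)=\tilde O(n)$ such calls, and the tables take $\tilde O(k)$ bits. Lemma~\ref{lem:correct} and \eqref{eq:opt} finish the proof.
\end{proof}

\subsection{Longest Common Subsequence}

Keeping all scales would cost one logarithmic factor too many here. Since only an optimal run matters at the top level, we can let a single scale adapt to the data, as in \cite{GJKK07}.

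\begin{proof}[Proof of Theorem~\ref{thm:lcs}, item 3]
Let $m=\lceil2k/\eps\rceil$, and start with a table holding only $(0,0)$. Before block $I_j$, let $G$ be the largest $|w|$ over the pairs $(w,p)$ of the table, and put $u=1+\lfloor2G/m\rfloor$. For each such pair $(w,p)$ and each pair $(w',q)$ of the summary \eqref{eq:leaf} for $(I_j,p)$, insert $(w+w',q)$ into a new table at scale $u$. The new table then replaces the old one.

As in Lemma~\ref{lem:correct}, all pairs are sound, so $G\le\lcs(x,y)$. The inserted weights lie in $[-G-k,0]$, and $mu\ge\max\{2k,2G\}\ge G+k$. Hence $\Insert$ uses the index $\lceil (w+w')/u\rceil\in[-m,0]$, and it raises the weight by at most $u-1\le\eps\lcs(x,y)/k$.

Let an optimal run have outcome $(W_j,q_j)$ after $j$ blocks. By replay and induction, the table then has a pair with state at most $q_j$ and weight at most $W_j+j\eps\lcs(x,y)/k$. So the largest $|w|$ in the final table lies between $(1-\eps)\lcs(x,y)$ and $\lcs(x,y)$. The algorithm makes $O(km)$ leaf calls of cost $O(kn)$, and uses $O(m)$ words.
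\end{proof}

\begin{remark}
The proofs allow $\eps=1/\log^{O(1)}n$ without changing the $\tilde O$ bounds. Replacing the test ``less than $x_i$'' by ``at most $x_i$'' throughout Section~\ref{sec:lis} handles longest non-decreasing subsequence.
\end{remark}

\section{Discussion and Open Problems}\label{sec:disc}

Apart from the choice of leaf procedure, the algorithm uses no property of strings. Theorem~\ref{thm:general} applies to any problem that can be written as a monotone program. We end with two questions.

\begin{enumerate}
\item Taking $b=\lceil\log^c n\rceil$ in the proof of Theorem~\ref{thm:general}(1) gives $D=b^{2+2/c+o(1)}$. So for every constant $c>0$, ED and LIS can be approximated in polylogarithmic space and time $n^{2+2/c+o(1)}$. Is time $\tilde O(n^2)$ possible in polylogarithmic space?
\item Can the optimum of a monotone program be computed \emph{exactly} in polynomial time and polylogarithmic space? A positive answer would put the exact versions of all three problems in $\mathsf{SC}$.
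\end{enumerate}

\begin{thebibliography}{WMMM90}

\bibitem[AD99]{AD99}
D.~Aldous and P.~Diaconis. Longest increasing subsequences: from patience sorting to the Baik--Deift--Johansson theorem. \emph{Bull. Amer. Math. Soc.} 36(4), 1999.

\bibitem[CFH+21]{CFH21}
K.~Cheng, A.~Farhadi, M.~Hajiaghayi, Z.~Jin, X.~Li, A.~Rubinstein, S.~Seddighin and Y.~Zheng. Streaming and small space approximation algorithms for edit distance and longest common subsequence. \emph{ICALP 2021}, 54:1--54:20.

\bibitem[CJLZ20]{CJLZ20}
K.~Cheng, Z.~Jin, X.~Li and Y.~Zheng. Space efficient deterministic approximation of string measures. arXiv:2002.08498, 2020.

\bibitem[FHRS20]{FHRS20}
A.~Farhadi, M.~Hajiaghayi, A.~Rubinstein and S.~Seddighin. Asymmetric streaming algorithms for edit distance and LCS. arXiv:2002.11342, 2020.

\bibitem[GJKK07]{GJKK07}
P.~Gopalan, T.~S. Jayram, R.~Krauthgamer and R.~Kumar. Estimating the sortedness of a data stream. \emph{SODA 2007}.

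\bibitem[GKM10]{GKM10}
P.~Gopalan, A.~Klivans and R.~Meka. Polynomial-time approximation schemes for knapsack and related counting problems using branching programs. arXiv:1008.3187, 2010.

\bibitem[HSS19]{HSS19}
M.~Hajiaghayi, S.~Seddighin and X.~Sun. Massively parallel approximation algorithms for edit distance and longest common subsequence. \emph{SODA 2019}.

\bibitem[IK75]{IK75}
O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{J. ACM} 22(4), 1975.

\bibitem[KHO20]{KHO20}
M.~Kiyomi, T.~Horiyama and Y.~Otachi. Longest common subsequence in sublinear space. arXiv:2009.08588, 2020.

\bibitem[KOO+18]{KOO18}
M.~Kiyomi, H.~Ono, Y.~Otachi, P.~Schweitzer and J.~Tarui. Space-efficient algorithms for longest increasing subsequence. \emph{STACS 2018}.

\bibitem[MK26]{MK26}
N.~Matsumoto and M.~Kiyomi. Breaking the square-root space barrier for longest increasing subsequence. arXiv:2611.31831, 2026.

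\bibitem[MZ13]{MZ13}
R.~Meka and D.~Zuckerman. Pseudorandom generators for polynomial threshold functions. \emph{SIAM J. Comput.} 42(3), 2013.

\bibitem[Sav70]{Sav70}
W.~J. Savitch. Relationships between nondeterministic and deterministic tape complexities. \emph{J. Comput. Syst. Sci.} 4(2), 1970.

\bibitem[SS13]{SS13}
M.~Saks and C.~Seshadhri. Space efficient streaming algorithms for the distance to monotonicity and asymmetric edit distance. \emph{SODA 2013}.

\bibitem[Ukk85]{Ukk85}
E.~Ukkonen. Algorithms for approximate string matching. \emph{Inf. Control} 64, 1985.

\bibitem[WMMM90]{WMMM90}
S.~Wu, U.~Manber, G.~Myers and W.~Miller. An $O(NP)$ sequence comparison algorithm. \emph{Inf. Process. Lett.} 35(6), 1990.

\end{thebibliography}

\end{document}
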